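\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Kasteleyn criterion for discrete Dirac operators]{A short proof of the Kasteleyn criterion for discrete Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\G$ be a bipartite isoradial graph in a flat surface of genus $g$ with conical singularities. Cimasoni found two angle conditions which together are necessary and sufficient
for the $2^{2g}$ discrete Dirac operators on $\G$ to be Kasteleyn matrices. We give a short proof of this theorem. The second condition is used to choose a particular
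discrete canonical bundle, after which one change of variable turns the definition of a discrete spin structure into that of a Kasteleyn orientation.
With this choice, the two families of matrices coincide entry by entry.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The {\bf dimer model} on a finite weighted graph $\G$ gives each perfect matching a probability proportional to the product of its edge weights.
When $\G$ is bipartite and planar, the partition function of the model is, up to sign, the determinant of a signed adjacency matrix, known as a {\bf Kasteleyn matrix} \cite{Kas}.
On a surface of genus $g$, one uses $2^{2g}$ such determinants \cite{G-L,Tes}. The admissible choices of signs are the {\bf Kasteleyn orientations}, and
their equivalence classes correspond to the spin structures of the surface \cite{Kup,C-R}.

Spin structures also index Dirac operators, and one may ask whether Kasteleyn matrices discretize these operators. For planar isoradial graphs,
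Kenyon \cite{Ken} showed that they do. Cimasoni \cite{Cim} then constructed {\bf discrete Dirac operators} on flat surfaces of any positive genus,
and settled the question in the main theorem of that article.

\begin{thmintro}[{\cite[Theorem 4.8]{Cim}}]
Consider a closed oriented flat surface $\Si$ of genus $g$, all of whose cone angles are multiples of $2\pi$, and a bipartite isoradial graph $\G\subset\Si$ with
vertex set $B\sqcup W$. Assume that every singularity lies in $B\cup V(\G^*)$, and weight each edge $e$ by the length $\nu(e)$ of its dual edge.
In order that there be $2^{2g}$ inequivalent discrete spin structures whose Dirac operators give $2^{2g}$ inequivalent Kasteleyn matrices of $(\G,\nu)$,
it is necessary and sufficient that:
\begin{enumerate}
\item[(i)] the cone angle at every vertex of $\G^*$ is an odd multiple of $2\pi$;
\item[(ii)] for one, and then for every, family $\{C_j\}$ of oriented simple closed curves in $\G$ forming a basis of $H_1(\Si;\Z)$,
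\[
\sum_{b\in B\cap C_j}\alpha_b(C_j)-\sum_{w\in W\cap C_j}\alpha_w(C_j)\in 2\pi\Z\qquad\text{for all $j$.}
\]
\end{enumerate}
Here $\alpha_v(C)$ is the angle on the left of $C$ at the vertex $v$.
\end{thmintro}

The Dirac operator of a spin structure $\lambda$ is the weighted adjacency matrix twisted by $\lambda\omega$, where $\omega(e)\in S^1$ is the direction of the edge $e$
at its white end. The proof in \cite{Cim} begins with an existence and classification result for Kasteleyn flat cochains with general coefficients (Proposition~4.2 there).
It next computes the curvature of $\omega$, using the Gauss--Bonnet formula and a deformation of the faces (Lemma~4.7). Finally, it compares $\lambda\omega$ with
an auxiliary Kasteleyn orientation, and determines when the class of the quotient is real. We know of no other proof of the general statement.

The purpose of this note is to replace that comparison by a substitution. A discrete spin structure is a cocycle whose square is a discrete canonical bundle $\kappa$,
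and $\kappa$ may be chosen freely in its cohomology class. Now,
\begin{center}
\emph{Condition \textup{(ii)} says exactly that one may choose $\kappa=\omega^{-2}$.}
\end{center}
The equation $\lambda^2=\kappa$ then reads $\lambda\omega=\pm1$, and Condition (i) turns the cocycle equation for $\lambda$ into Kasteleyn's sign rule for $\lambda\omega$.
Nothing about Kasteleyn orientations is used beyond their definition, not even their existence. The Gauss--Bonnet formula and the deformation are replaced by the
angle sum of an isosceles triangle. The outcome is also more precise: $\lambda\mapsto\lambda\omega$ is a bijection from spin structures onto Kasteleyn orientations, so
the Dirac operators are equal to the Kasteleyn matrices, with no gauge transformation.

Several ingredients come from earlier work. The formulas \eqref{eq:omega} and \eqref{eq:cycle} below, which express values of cochains in terms of angles, are shared with
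Cimasoni's proof. The angle count in a face goes back to Kenyon \cite{Ken} in the plane. It appears for circle patterns in Kenyon--Lam--Ramassamy--Russkikh \cite[Section 3.2]{KLRR},
and with cone angles, for planar graphs, in Boutillier--Cimasoni--de Tili\`ere \cite[Lemma 30]{BCT}. For a special family of graphs attached to the Ising model,
Cimasoni \cite{Cim2} builds spin structures explicitly out of Kasteleyn orientations; this is the closest precedent for our substitution.
The reduction of complex phases to signs is also treated by Loebl--Somberg \cite{L-S} and, for t-embeddings, by Chelkak--Laslier--Russkikh \cite{CLR}
in the plane and by Basok \cite{Bas} on surfaces (see Remark~\ref{rem:fold}).

Section~\ref{sec:Dirac} recalls the objects that occur in the statement. The proof takes up Paragraph~\ref{sub:proof}, and is followed by some remarks and examples.

\section{Discrete Dirac operators on flat surfaces}
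\label{sec:Dirac}

This section sets up the definitions of \cite{Cim}: isoradial graphs in Paragraph~\ref{sub:iso}, cochains in Paragraph~\ref{sub:cochains}, and spin structures with their
Dirac operators in Paragraph~\ref{sub:spin}.

\subsection{Isoradial graphs}
\label{sub:iso}

Throughout, $\Si$ is a closed connected oriented surface of genus $g$, carrying a flat metric with conical singularities whose angles are multiples of $2\pi$.
A regular point has cone angle $2\pi$. We fix a finite graph $\G\subset\Si$ whose faces are open discs, and each of whose edges joins a white vertex $w\in W$ to a black
vertex $b\in B$. Multiple edges are allowed.

The graph is assumed {\bf isoradial}: its edges are straight, and each face $f$ contains a point $x_f$ joined to all the corners of $f$ by segments of one fixed length.
The points $x_f$ are the vertices of the dual graph $\G^*$, and the singularities lie in $B\cup V(\G^*)$. Thus $f$ is made of Euclidean isosceles triangles
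with apex $x_f$, whose bases are the sides of $f$. The two triangles based on an edge $e$ form a rhombus, whose other diagonal is the dual edge, of length $\nu(e)$.
We write $\theta_f$ for the cone angle at $x_f$.

Let $C$ be an oriented closed walk in $\G$. At each passage of $C$ through a vertex $v$, let $\alpha_v(C)$ be the angle swept counterclockwise from the outgoing edge to the
incoming one. Denote by $\alpha_W(C)$ and $\alpha_B(C)$ the sums of these angles over the passages through white and black vertices, respectively.
The boundary $\partial f$ of a face is always traversed with $f$ on the left, so the $\alpha_v(\partial f)$ are the interior angles of $f$.
Its number of edges is denoted by $|\partial f|$.

Families $\{C_j\}$ as in Condition (ii) always exist, by the usual tree--cotree construction \cite{Epp}. Take a spanning tree $T$ of $\G$ and a spanning tree of
$\G^*$ not crossing $T$, and close up in $T$ each of the $2g$ edges outside $T$ that the second tree does not cross.

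\subsection{Cochains}
\label{sub:cochains}

A {\bf cochain} is a map $\sigma\colon E(\G)\to S^1$. Its value $\sigma(C)$ on a walk $C$ is the product of the $\sigma(e)^{\pm1}$ along $C$, with exponent $+1$
when $e$ is traversed from white to black. It is a {\bf cocycle} if $\sigma(\partial f)=1$ for every face $f$. The {\bf coboundary} of $h\colon V(\G)\to S^1$ is the cochain
$dh$ with value $h(b)/h(w)$ on each edge from $w$ to $b$.

Two cochains are {\bf equivalent} if their quotient is a coboundary. This happens exactly when they agree on all closed walks: one then defines $h(v)$ as the value
of the quotient on any walk from a base vertex to $v$. (If both cochains take values in $\{\pm1\}$, so does this $h$.) The classes of cocycles form the group
\[
H^1(\Si;S^1)=\mathrm{Hom}(H_1(\Si;\Z),S^1)\simeq(S^1)^{2g}.
\]
Each cochain $\sigma$ defines a $W\times B$ matrix by $K^\sigma_{w,b}=\sum_e\nu(e)\sigma(e)$, where $e$ runs over the edges joining $w$ to $b$.

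\subsection{Spin structures and Dirac operators}
\label{sub:spin}

As the cone angles are multiples of $2\pi$, the holonomy of the metric is an element of $H^1(\Si;S^1)$. A {\bf discrete canonical bundle} is any cocycle $\kappa$ representing
its inverse. Explicitly, this means that
\begin{equation}\label{eq:kappa}
\kappa(C)=\exp\Big(-i\sum_{v}\big(\pi-\alpha_v(C)\big)\Big)=e^{i(\alpha_B(C)+\alpha_W(C))}
\end{equation}
for every closed walk $C$, the second equality holding because $C$ has even length.
Once $\kappa$ is chosen, a {\bf discrete spin structure} is a cochain $\lambda$ such that
\begin{equation}\tag{S}\label{eq:S}
\lambda^2=\kappa\qquad\text{and}\qquad\lambda(\partial f)=1\quad\text{for every face $f$.}
\end{equation}

The choice of $\kappa$ is harmless, because \emph{the classes of discrete spin structures are exactly the $2^{2g}$ square roots of $[\kappa]$ in $(S^1)^{2g}$.}
Indeed, the class of a solution of \eqref{eq:S} is such a root. Conversely, if a cocycle $\mu$ satisfies $\mu^2=\kappa\,dh$, choose $k\colon V(\G)\to S^1$ with $k^2=h$;
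then $\mu/dk$ solves \eqref{eq:S} and lies in the class of $\mu$.

Now fix a tangent direction $V_w$ at each white vertex. For an edge $e$ with white end $w$, put $\omega(e)=e^{i\vartheta(e)}$, where $\vartheta(e)$ is the counterclockwise angle from
$V_w$ to $e$. A closed walk $C$ that enters $w$ along $e$ and leaves along $e'$ picks up the factor $\omega(e')/\omega(e)=e^{-i\alpha_w(C)}$. Hence
\begin{equation}\label{eq:omega}
\omega(C)=e^{-i\alpha_W(C)}.
\end{equation}
In particular, the class of $\omega$ is independent of the directions $V_w$.

\begin{definition}
The {\bf discrete Dirac operator} of a discrete spin structure $\lambda$ is the map $D_\lambda=K^{\lambda\omega}\colon\C^B\to\C^W$.
\end{definition}

\section{Relation to Kasteleyn matrices}
\label{sec:Kast}

\subsection{Kasteleyn orientations}
\label{sub:Kast}

Encode an orientation of the edges by the cochain equal to $+1$ on the edges pointing from white to black, and to $-1$ on the others.
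A {\bf Kasteleyn orientation} is then a cochain $\eps$ such that
\begin{equation}\tag{K}\label{eq:K}
\eps^2=1\qquad\text{and}\qquad\eps(\partial f)=(-1)^{|\partial f|/2+1}\quad\text{for every face $f$.}
\end{equation}
The matrices $K^\eps$ are the {\bf Kasteleyn matrices}, and two of them are called equivalent when their orientations are.

As in \cite{Cim}, the operator $D_\lambda$ {\bf gives} the Kasteleyn matrix $K^\eps$ if $\lambda\omega$ is equivalent to $\eps$. The two matrices then differ by diagonal unitary factors on
the left and on the right. This property depends only on the class of $\lambda$, so the statement of the theorem is unaffected by the choices of $\kappa$ and $V$.

\subsection{From spin structures to Kasteleyn orientations}
\label{sub:proof}

We first rewrite the two conditions in terms of $\omega$.

\begin{lemma}\label{lemma:cond}
\begin{enumerate}
\item[(a)] Condition \textup{(i)} holds if and only if $\omega(\partial f)=(-1)^{|\partial f|/2+1}$ for every face $f$.
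\item[(b)] Condition \textup{(ii)} holds for a given basis $\{C_j\}$ if and only if $\omega^{-2}$ is a discrete canonical bundle. In particular, it does not depend on the basis.
\end{enumerate}
\end{lemma}
\begin{proof}
A face $f$ consists of $|\partial f|$ isosceles triangles. Each has one white and one black base angle, and these are equal. The apex angles add up to $\theta_f$. Therefore
\[
\alpha_W(\partial f)=\alpha_B(\partial f)=\tfrac12\big(\pi|\partial f|-\theta_f\big).
\]
By \eqref{eq:omega}, we get $\omega(\partial f)=(-1)^{|\partial f|/2}e^{i\theta_f/2}$, which proves (a).

By \eqref{eq:kappa} and \eqref{eq:omega}, every closed walk $C$ satisfies
\begin{equation}\label{eq:cycle}
(\kappa\omega^2)(C)=e^{i(\alpha_B(C)-\alpha_W(C))}.
\end{equation}
This equals $1$ for $C=\partial f$, so $\kappa\omega^2$ is a cocycle. Condition (ii) says that it is trivial on a basis of $H_1(\Si;\Z)$, that is, that $\omega^{-2}$ is
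equivalent to $\kappa$.
\end{proof}

Here is the theorem of the introduction, in a slightly sharper form.

\begin{theorem}\label{thm:main}
If one discrete Dirac operator gives a Kasteleyn matrix, then Conditions \textup{(i)} and \textup{(ii)} hold.

Conversely, assume these conditions, and take $\kappa=\omega^{-2}$. Then $\lambda\mapsto\eps=\lambda\omega$ is a bijection from the discrete spin structures onto the Kasteleyn
orientations, and $D_\lambda=K^\eps$. The $2^{2g}$ classes of discrete spin structures give $2^{2g}$ inequivalent Kasteleyn matrices.
\end{theorem}
\begin{proof}
Suppose that $\lambda\omega$ is equivalent to a Kasteleyn orientation $\eps$. Evaluating on a face yields $\omega(\partial f)=\eps(\partial f)$. Squaring shows that
$\kappa\omega^2$ is equivalent to $1$. By Lemma~\ref{lemma:cond}, these two facts are Conditions (i) and (ii).

Conversely, assume (i) and (ii). Part (b) of the lemma allows the choice $\kappa=\omega^{-2}$. For any cochain $\lambda$, the cochain $\eps=\lambda\omega$ then satisfies
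\[
\eps^2=\lambda^2/\kappa\qquad\text{and}\qquad\eps(\partial f)=(-1)^{|\partial f|/2+1}\lambda(\partial f),
\]
the second equality by part (a). So $\lambda$ solves \eqref{eq:S} if and only if $\eps$ solves \eqref{eq:K}, and $D_\lambda=K^\eps$ by definition.
Multiplication by $\omega$ does not change the quotient of two cochains, so it takes inequivalent spin structures to inequivalent orientations.
\end{proof}

This completes the proof. The remarks below are not needed for it.

\begin{remark}
Assume that $|B|=|W|$, and let $Z(\G,\nu)=\sum_M\prod_{e\in M}\nu(e)$ be the sum over all perfect matchings. The classical Pfaffian formula \cite{G-L,Tes,C-R}
states that $Z(\G,\nu)=2^{-g}\sum_\eps\pm\det K^\eps$ for suitable signs, the sum running over one Kasteleyn orientation in each class.
Under (i) and (ii), and with $\kappa=\omega^{-2}$, Theorem~\ref{thm:main} turns it term by term into
\[
Z(\G,\nu)=\frac1{2^g}\sum_\lambda\pm\det D_\lambda,
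\]
with one discrete spin structure in each class. No extension of the Pfaffian formula to complex phases is required.
For the description of the signs by Arf invariants, which we do not reprove, see \cite{C-R,Cim}.
\end{remark}

\begin{remark}\label{rem:fold}
The choice $\kappa=\omega^{-2}$ has a geometric meaning. Fix directions $V_b$ at the black vertices as well, and define a cochain $\beta$ like $\omega$, but using the black end
of each edge. As for \eqref{eq:omega}, one finds $\beta(C)=e^{i\alpha_B(C)}$, so $\beta/\omega$ is a discrete canonical bundle. Rotating the directions multiplies $\beta\omega$
by an arbitrary coboundary. Hence (ii) holds if and only if they can be chosen with $\beta\omega=1$. This equation says that, with angles read modulo $2\pi$,
the directions at the two ends of each edge are mirror images in the dual edge: they match when the surface is folded along $\G^*$.
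In the plane, this folding is the origami map of \cite{KLRR,CLR}. On surfaces, Basok \cite{Bas} records the failure of the Kasteleyn operator of a t-embedding to be gauge
equivalent to a real one by a $(0,1)$-form, and points out that its vanishing is the analog of Condition (ii).
\end{remark}

\subsection{Examples}
\label{sub:ex}

When the holonomy is trivial, one can take $\kappa=1$ and $V$ constant, and Lemma~\ref{lemma:cond} reduces Condition (ii) to the requirement that $\omega^2$ be a coboundary.
We use this to show that neither of the two conditions implies the other.

\smallskip

\noindent{\bf Genus one.} Let $\G$ be the image of the square lattice $\Z[i]$ in $\C/\Lambda$, where $\Lambda$ is a lattice of Gaussian integers $x+iy$ with $x+y$ even.
There is no singularity, so (i) holds. With $V$ horizontal, $\omega^2$ equals $1$ on horizontal edges and $-1$ on vertical ones. Its value on a closed walk of period $x+iy$ is
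thus $(-1)^y$, and (ii) holds exactly when $\Lambda\subset2\Z[i]$.

\smallskip

\noindent{\bf Higher genus.} Take $\Lambda\subset2\Z[i]$ and $g\ge2$. Lift the metric and the graph above to a cyclic cover of degree $g$, totally ramified over two vertices of $\G^*$
and unramified elsewhere. This cover has genus $g$, trivial holonomy, and two singularities of angle $2\pi g$. The lift of a coboundary is a coboundary, so (ii) holds.
The Dirac operators therefore give Kasteleyn matrices if and only if $g$ is odd.

\begin{thebibliography}{99}

\bibitem{Bas}
M.~Basok, \emph{Dimers on Riemann surfaces and compactified free field}, arXiv:2309.14522.

\bibitem{BCT}
C.~Boutillier, D.~Cimasoni and B.~de Tili\`ere, \emph{Isoradial immersions}, arXiv:1912.10297.

\bibitem{CLR}
D.~Chelkak, B.~Laslier and M.~Russkikh, \emph{Dimer model and holomorphic functions on t-embeddings of planar graphs}, arXiv:2001.11871.

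\bibitem{Cim}
D.~Cimasoni, \emph{Discrete Dirac operators on Riemann surfaces and Kasteleyn matrices}, J. Eur. Math. Soc. \textbf{14} (2012), 1209--1244; arXiv:0909.5339.

\bibitem{Cim2}
D.~Cimasoni, \emph{Kac--Ward operators, Kasteleyn operators, and s-holomorphicity on arbitrary surface graphs}, Ann. Inst. Henri Poincar\'e D \textbf{2} (2015), 113--168.

\bibitem{C-R}
D.~Cimasoni and N.~Reshetikhin, \emph{Dimers on surface graphs and spin structures. I}, Comm. Math. Phys. \textbf{275} (2007), 187--208.

\bibitem{Epp}
D.~Eppstein, \emph{Dynamic generators of topologically embedded graphs}, Proceedings of the 14th ACM--SIAM Symposium on Discrete Algorithms (2003), 599--608.

\bibitem{G-L}
A.~Galluccio and M.~Loebl, \emph{On the theory of Pfaffian orientations. I. Perfect matchings and permanents}, Electron. J. Combin. \textbf{6} (1999), R6.

\bibitem{Kas}
P.~W. Kasteleyn, \emph{Dimer statistics and phase transitions}, J. Math. Phys. \textbf{4} (1963), 287--293.

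\bibitem{Ken}
R.~Kenyon, \emph{The Laplacian and Dirac operators on critical planar graphs}, Invent. Math. \textbf{150} (2002), 409--439.

\bibitem{KLRR}
R.~Kenyon, W.~Y. Lam, S.~Ramassamy and M.~Russkikh, \emph{Dimers and circle patterns}, arXiv:1810.05616.

\bibitem{Kup}
G.~Kuperberg, \emph{An exploration of the permanent-determinant method}, Electron. J. Combin. \textbf{5} (1998), R46.

\bibitem{L-S}
M.~Loebl and P.~Somberg, \emph{Discrete Dirac operators, critical embeddings and Ihara--Selberg functions}, Electron. J. Combin. \textbf{22} (2015), P1.10.

\bibitem{Tes}
G.~Tesler, \emph{Matchings in graphs on non-orientable surfaces}, J. Combin. Theory Ser. B \textbf{78} (2000), 198--231.

\end{thebibliography}

\end{document}
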